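# Rational Cherednik algebras of type A in characteristic p: Frobenius descent, blocks, and the Etingof–Rains conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rational Cherednik algebra $H_{t,c}$ of $S_n$ in any characteristic $p>0$. For $c\notin\mathbb F_p$ we construct an equivalence of categories that computes every irreducible character at $t=1$ from the corresponding character at $t=0$. We prove the Etingof–Rains conjecture on the irreducible quotient of the polynomial representation, and determine its character and defining ideal. We show that, up to free parameters, a block depends only on its $p$-weight. Finally, we give closed formulas for all irreducible characters in blocks of weight at most one, and hence for all irreducible characters at generic $c$ when $n<2p$.

## 1. Introduction

### 1.1. Setting

Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. The algebra $H_{t,c}$ is generated by $S_n$, commuting elements $x_1,\dots,x_n$, and commuting elements $y_1,\dots,y_n$. The group permutes both families, and
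$$[y_i,x_j]=c\,s_{ij}\quad(i\ne j),\qquad [y_i,x_i]=t-c\sum_{j\ne i}s_{ij}.$$
It has the PBW basis $x^\alpha y^\beta w$, and is graded by $\deg x_i=1$, $\deg y_i=-1$.

For a $\Bbbk S_n$-module $D$, let $M_{t,c}(D)=\Bbbk[x]\otimes D$ be the Verma module, in which the $y_i$ kill $D$. If $D$ is simple, it has a unique simple graded quotient $L_{t,c}(D)$, which is finite dimensional [BC1].

Let $\mathcal O_{t,c}$ be the category of graded modules that are bounded below and have finite-dimensional components. Its simple objects are the shifts of the $L_{t,c}(D)$. Write
$$\operatorname{ch}M=\sum_i[M_i]z^i,$$
with coefficients in the Grothendieck ring of $\Bbbk S_n$-modules, which we identify with Brauer characters.

For $c\ne0$, rescaling the $y_i$ identifies $H_{0,c}$ with $H_n:=H_{0,-1}$. We write $M(D)$ and $L(D)$ for the modules of $H_n$. On $M(\mathrm{triv})=\Bbbk[x]$, the element $y_i$ acts by
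$$D_i=\sum_{j\neq i}\partial_{ij},\qquad \partial_{ij}f=\frac{f-s_{ij}f}{x_i-x_j}.$$

### 1.2. Previous results

Balagović and Chen [BC1, BC2] began the study of irreducible characters when $p$ divides the order of the reflection group. For $GL_2(\mathbb F_p)$ they computed all generic characters. They observed that the reduced character at $t=1$ equals the character at $t=0$, and that this fails for $SL_2(\mathbb F_3)$ [BC2, Remark 4.2].

For $S_n$ with $p>n$, the generic characters are known [BFG, DSa], following Gordon's work in characteristic zero [Go]. For $p\le n$, let $r\in\{0,\dots,p-1\}$ be the residue of $n$. Put
$$[j]_z=\frac{1-z^j}{1-z},\qquad Q_r(n,z)=\binom{n-1}{r-1}z^{r+1}+\sum_{i=0}^r\binom{n-r-2+i}{i}z^i .$$
Etingof and Rains conjectured that $L(\mathrm{triv})$ has Hilbert series $[r]_z!\,[p]_z\,Q_r(n,z)$, with a companion formula at $t=1$ for generic $c$ (see [CK]). The best results I know for $p\le n$ are the following.

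- Devadas and Sun [DSu] treated the trivial lowest weight when $p\mid n$.
- Cai and Kalinov [CK] proved the conjecture for $r=1$ at $t=0$, and for $p=2$ at $t=1$ with $c$ transcendental.
- Wang [Wa] studied the case $p=3$, $r=2$, $t=0$.
- Balagović and Barnes [BB] treated all lowest weights for $n=3$.

### 1.3. New results

Let $S^{(p)}=\Bbbk[x]/(x_1^p,\dots,x_n^p)$. The first theorem says that the Balagović–Chen phenomenon holds for every simple module of every symmetric group.

**Theorem A.** *Let $c\notin\mathbb F_p$. Then $\mathcal O_{1,c}$ is equivalent to a direct sum of $p$ copies of $\mathcal O_{0,c}$. For every simple $\Bbbk S_n$-module $D$,*
$$\operatorname{ch}L_{1,c}(D)(z)=\operatorname{ch}S^{(p)}(z)\cdot\operatorname{ch}L(D)(z^p).$$

Let $T_j$ be the quotient of $\Bbbk[x]$ by all products of $j+1$ distinct variables, with $T_{-1}=0$. It is the permutation module on the monomials involving at most $j$ variables. Let $\mathcal X_r\subset\Bbbk^n$ be the set of points having at least $n-r$ equal coordinates. Let $e_j$ denote the elementary symmetric polynomials.

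**Theorem B.** *Let $n\ge p$. Then*
$$L(\mathrm{triv})=\Bbbk[\mathcal X_r]\big/\big(e_1(x),\dots,e_r(x),\ e_p(x_1,\dots,x_{p+r})\big),$$
$$\operatorname{ch}L(\mathrm{triv})=[p]_z\prod_{j=1}^r(1-z^j)\cdot\big(\operatorname{ch}T_r-z\operatorname{ch}T_{r-1}\big).$$
*The Hilbert series of $L(\mathrm{triv})$ and of $L_{1,c}(\mathrm{triv})$, for any $c\notin\mathbb F_p$, are respectively*
$$[r]_z!\,[p]_z\,Q_r(n,z)\qquad\text{and}\qquad [p]_z^{\,n}\,[r]_{z^p}!\,[p]_{z^p}\,Q_r(n,z^p).$$

This proves the Etingof–Rains conjecture. Two remarks are needed to compare it with the statement in [CK].

First, [CK] uses the $(n-1)$-dimensional reflection representation. For $p\nmid n$ this changes nothing at $t=0$ and removes one factor $[p]_z$ at $t=1$ [BB]. For $p\mid n$ the formula must be read for the permutation representation, as here; the other version is the subject of [DSu].

Second, the $t=1$ formula is printed in [CK] with $[p]_{z^p}!$ in place of $[p]_{z^p}$. That factorial is a misprint: it contradicts the relation between the two series stated immediately after it.

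The blocks of $\Bbbk S_n$ are labelled by a $p$-core $\kappa$ and a weight $w$, with $n=|\kappa|+pw$. We will see that the $L(D)$, for $D$ in one such block, are the simple objects of a block $\mathcal B(\kappa,w)$ of the category of finite-dimensional ungraded $H_n$-modules.

**Theorem C.** *The category $\mathcal B(\kappa,w)$ is equivalent to the category of objects of $\mathcal B(\varnothing,w)$ equipped with $2|\kappa|$ commuting nilpotent endomorphisms. The resulting bijection $D\mapsto D^\circ$ of simple modules satisfies*
$$L(D)\cong\operatorname{Ind}_{S_{pw}}^{S_n}L(D^\circ)\quad\text{as ungraded }\Bbbk S_n\text{-modules}.$$

For a partition $\lambda$, let $S^\lambda$ be the Specht module and $\operatorname{cont}\lambda$ the sum of its contents. Let $\Phi_\lambda=\prod(1-z^h)$, the product over its hook lengths.

A block of weight one contains $p$ partitions $\lambda^1\rhd\dots\rhd\lambda^p$, and its simple modules are $D^{\lambda^1},\dots,D^{\lambda^{p-1}}$. Put
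$$b_l=\frac{\operatorname{cont}\lambda^1-\operatorname{cont}\lambda^l}{p},\qquad q_l=z^{b_l},\qquad P_m=\operatorname{ch}\Bbbk[x]\cdot\sum_{l=1}^p(-1)^{l-1}q_l^m\,[S^{\lambda^l}].$$

**Theorem D.** *In weight zero, $\operatorname{ch}L(S^\kappa)=\Phi_\kappa\operatorname{ch}M(S^\kappa)$. In the block of weight one with core $\kappa$,*
$$\operatorname{ch}L(D^{\lambda^j})=\frac{(1-z^p)\Phi_\kappa}{q_1\cdots q_j}\sum_{i=0}^{j-1}(-1)^ie_i(q_1,\dots,q_p)\,P_{j-i}.$$
*The dimension of this module is $n!/(p-1)!$ times the number of permutations of $p-1$ letters with $j-1$ descents.*

For example, for $n=p=5$ the dimensions in the principal block are $5,55,55,5$. Theorems A and D give all irreducible characters for $n<2p$ and generic $c$.

We do not treat $t=1$ with $c\in\mathbb F_p$. In weight $w\ge2$, Theorem C reduces the list of ungraded characters to the principal block of $S_{pw}$, which we do not determine in full.

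## 2. Frobenius descent

We complete the algebra at the weights of the Dunkl–Opdam subalgebra. This technique follows Webster [We1]. An analogous comparison of quantum and classical Coulomb branches, at integral parameters, appears in [We2].

### 2.1. Difference operators

Put $s_i=s_{i,i+1}$ and $\zeta=s_1\cdots s_{n-1}$, and define
$$u_i=x_iy_i-c\sum_{j<i}s_{ji},\qquad \pi=x_1\zeta,\qquad \tau=\zeta^{-1}y_1.$$
Extend the $u_i$ to all $i\in\mathbb Z$ by $u_{i+n}=u_i-t$. The elements $s_i,\pi,\tau$ generate $H_{t,c}$. The following standard relations are direct consequences of the definitions:
$$[u_i,u_j]=0,\qquad s_iu_i=u_{i+1}s_i+c,\qquad \pi u_i=u_{i+1}\pi,\qquad \pi\tau=u_1.$$
Also $s_i$ commutes with $u_j$ for $j\not\equiv i,i+1 \pmod n$.

Let $\widehat W$ be the group of bijections $w$ of $\mathbb Z$ with $w(i+n)=w(i)+n$. It acts on $\Bbbk(u)=\Bbbk(u_1,\dots,u_n)$ by $w(u_i)=u_{w(i)}$, not faithfully. Let $\sigma_i\in\widehat W$ be the periodic transposition of $i$ and $i+1$, and let $\rho(i)=i+1$.

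**Lemma 2.1.** *There is an embedding of $H_{t,c}$ in the skew group ring $\Bbbk(u)\rtimes\widehat W$ with*
$$u_i\mapsto u_i,\qquad s_i\mapsto\sigma_i+\frac{c}{u_i-u_{i+1}}(1-\sigma_i),\qquad \pi\mapsto\rho,\qquad \tau\mapsto\rho^{-1}u_1. \tag{1}$$

*Proof.* First work over $\mathbb Q(t,c)$. The localization $H_{t,c}[x_1^{-1},\dots,x_n^{-1}]$ has basis $u^\alpha x^\beta w$ with $\beta\in\mathbb Z^n$. The module induced from the character $x_i\mapsto1$, $w\mapsto1$ is therefore the polynomial ring in $u$. By the relations above, the generators act on it by (1).

Here $\widehat W$ acts faithfully, so linear independence of automorphisms shows that (1) respects the defining relations. The resulting identities have only the denominators $u_i-u_j$ with $i\not\equiv j \pmod n$. They specialize to any $t,c\in\Bbbk$.

For injectivity, filter the skew group ring by degree in $u$. The leading terms of $s_i,x_i,y_i$ are $\sigma_i,X_i,u_iX_i^{-1}$, where $X_i\in\widehat W$ is the translation sending $i$ to $i+n$. So the PBW monomials have linearly independent leading terms $u^\beta X^{\alpha-\beta}w$. ∎

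In particular, at $t=0$ the symmetric polynomials in $u_1,\dots,u_n$ are central.

### 2.2. Completion

Fix $c\notin\mathbb F_p$ and let $t\in\{0,1\}$. Put $\Omega_t=\mathbb F_pt+\mathbb F_pc$ and $g(T)=\prod_{\omega\in\Omega_t}(T-\omega)$.

The ring $Z$ of symmetric polynomials in $g(u_1),\dots,g(u_n)$ is $\widehat W$-invariant, hence central. Let $\mathfrak m$ be its augmentation ideal and $\widehat Z$ its $\mathfrak m$-adic completion. Set
$$\widehat H_t=H_{t,c}\otimes_Z\widehat Z,\qquad \widehat P_t=\Bbbk[u]\otimes_Z\widehat Z=\prod_{\omega\in\Omega_t^n}\Bbbk[[u-\omega]].$$
Let $F_t$ be the total ring of fractions of $\widehat P_t$. By flatness, $\widehat H_t$ is the subring of $F_t\rtimes\widehat W$ generated by $\widehat P_t$ and the elements (1).

The ideal $\mathfrak m$ acts locally nilpotently on every $M\in\mathcal O_{t,c}$. Otherwise $M$ has a nonzero graded summand with a different generalized $Z$-character. On the lowest component of that summand, $u_i$ acts as $-c$ times a Jucys–Murphy element. Its eigenvalues then lie in $\mathbb F_pc$, a contradiction.

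Thus $\mathcal O_{t,c}$ is also the category of graded $\widehat H_t$-modules with the same finiteness conditions.

**Proposition 2.2.** $\widehat H_1\cong\operatorname{Mat}_{p^n}(\widehat H_0)$.

*Proof.* For $a\in\mathbb F_p^n$, let $\varepsilon_a\in\widehat P_1$ be the idempotent of the set $a+(\mathbb F_pc)^n$. Since $c\notin\mathbb F_p$, these sets partition $\Omega_1^n$. Extend $a$ to $\mathbb Z$ by $a_{i+n}=a_i-1$. Then $w\varepsilon_aw^{-1}=\varepsilon_{wa}$, where $(wa)_{w(i)}=a_i$.

The set $C_a=\{i\in\mathbb Z:a_i=0\}$ meets each class modulo $n$ in exactly one class modulo $np$. Let $\iota_a:\mathbb Z\to C_a$ be the increasing bijection with $\iota_a(0)\le0<\iota_a(1)$. Then $\iota_a(i+n)=\iota_a(i)+np$.

In characteristic $p$ we have $u_{i+np}=u_i$. Hence $u_{\iota_a(i)}\mapsto u_i$ defines an isomorphism $\theta_a:\varepsilon_aF_1\to F_0$, which takes $\varepsilon_a\widehat P_1$ onto $\widehat P_0$.

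An element $w$ with $wa=b$ is the same thing as an $np$-periodic bijection $C_a\to C_b$. So $w\mapsto\bar w=\iota_b^{-1}w\iota_a$ is a bijection from $\{w:wa=b\}$ to $\widehat W$, compatible with composition. We obtain an isomorphism
$$\Theta:F_1\rtimes\widehat W\to\operatorname{Mat}_{p^n}(F_0\rtimes\widehat W),\qquad fw\varepsilon_a\mapsto\theta_b(f)\,\bar w\,E_{ba}\quad(b=wa,\ f\in\varepsilon_bF_1).$$
We compute $\Theta$ on the generators. "Unit" means a unit of $\widehat P_0$.

1. Suppose $a_i=a_{i+1}$, with $1\le i<n$. For a unique $0\le l<p$, the integers $i+ln$ and $i+1+ln$ belong to $C_a$. They equal $\iota_a(j)$ and $\iota_a(j+1)$ for some $1\le j<n$. Then $\Theta(s_i\varepsilon_a)=s_jE_{aa}$. For $a=0$ we have $j=i$.

2. Suppose $a_i\ne a_{i+1}$, and let $b=\sigma_ia$. On $C_a$, the map $\sigma_i$ preserves order and positivity, so $\bar\sigma_i=1$. Both $u_i-u_{i+1}$ and $u_i-u_{i+1}-c$ are invertible in $\varepsilon_a\widehat P_1$ and in $\varepsilon_b\widehat P_1$. By (1), the two components $\varepsilon_bs_i\varepsilon_a$ and $\varepsilon_as_i\varepsilon_a$ map to unit multiples of $E_{ba}$ and $E_{aa}$.

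3. Suppose $a_0\ne0$, and let $b=\rho a=(a_n+1,a_1,\dots,a_{n-1})$. Then $\bar\rho=1$, and $u_1$ is invertible in $\varepsilon_b\widehat P_1$. So $\Theta(\pi\varepsilon_a)=E_{ba}$, and $\Theta(\tau\varepsilon_b)$ is a unit multiple of $E_{ab}$.

4. Suppose $a_0=0$, and let $b=\rho a$. Then $\bar\rho=\rho$ and $\iota_b(1)=1$. So $\Theta(\pi\varepsilon_a)=\pi E_{ba}$ and $\Theta(\tau\varepsilon_b)=\tau E_{ab}$.

This shows $\Theta(\widehat H_1)\subset\operatorname{Mat}_{p^n}(\widehat H_0)$.

The moves in cases 2 and 3 let us permute the entries of $a$, and add $1$ to any entry other than $p-1$. They connect $0$ to every $a$, so the image contains all matrix units. By cases 1 and 4 it also contains $\widehat H_0E_{00}$. ∎

### 2.3. Proof of Theorem A

Let $|a|$ be the sum of the representatives of $a_1,\dots,a_n$ in $\{0,\dots,p-1\}$. The four cases show that $\Theta$ is graded if we set
$$\deg(hE_{ba})=p\deg h+|b|-|a|.$$
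So $N\mapsto\varepsilon_0N$ is an equivalence from $\mathcal O_{1,c}$ to the analogous category for $H_{0,c}$ with its degrees multiplied by $p$. Splitting by degree modulo $p$ identifies the latter with $p$ copies of $\mathcal O_{0,c}$.

As a graded space, $\varepsilon_aN$ is $\varepsilon_0N$ shifted up by $|a|$. Hence $N$ lives in nonnegative degrees exactly when $\varepsilon_0N$ does. In that case their components of degree zero agree as $S_n$-modules, by case 1.

Among modules in nonnegative degrees, the Verma module represents the functor $N\mapsto\operatorname{Hom}_{S_n}(D,N_0)$. The equivalence therefore takes $M_{1,c}(D)$ and $L_{1,c}(D)$ to $M_{0,c}(D)$ and $L_{0,c}(D)$, with degrees multiplied by $p$.

Consequently, the matrix of graded multiplicities of simple modules in Verma modules at $t=1$ is obtained from the matrix at $t=0$ by $z\mapsto z^p$. These matrices are the identity modulo $z$, so they are invertible. Finally,
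$$\operatorname{ch}M_{1,c}(D)(z)=\operatorname{ch}S^{(p)}(z)\cdot\operatorname{ch}M(D)(z^p),$$
because $\Bbbk[x]\cong S^{(p)}\otimes\Bbbk[x_1^p,\dots,x_n^p]$ as graded $S_n$-modules. Inverting the multiplicity matrices gives the theorem. ∎

## 3. The Etingof–Rains conjecture

From now on we work with $H_n=H_{0,-1}$. The symmetric polynomials in the $x_i$ are central, as are those in the $y_i$.

In this section $n=m+r$, with $m>0$ divisible by $p$ and $0\le r<p$. We prove a lower bound for $\dim L(\mathrm{triv})$ and then construct a module attaining it.

### 3.1. Twisting

For a polynomial $f$ and $i\ne j$, we have
$$[f(y_i),x_j]=-\frac{f(y_i)-f(y_j)}{y_i-y_j}\,s_{ij}.$$
This is symmetric in $i$ and $j$, so the elements $x_i+f(y_i)$ commute. Hence $x_i\mapsto x_i+f(y_i)$, $y_i\mapsto y_i$ defines an automorphism of $H_n$ fixing $S_n$. So does $x_i\mapsto x_i$, $y_i\mapsto y_i+f(x_i)$.

Let $G$ be the group generated by these automorphisms. In characteristic zero it is the group studied by Berest and Wilson [BW]. It contains the automorphism $x_i\mapsto y_i$, $y_i\mapsto-x_i$.

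Let $W=\Bbbk[X]/(X^p)$, with $Y=-d/dX$. This is the unique simple module for the relation $[Y,X]=-1$ on which $X$ and $Y$ are nilpotent. For $f=\sum f_jy^j$, Jacobson's formula gives
$$(X+f(Y))^p=X^p+f(Y)^p+f^{(p-1)}(Y)=f_0^p-f_{p-1}\quad\text{on }W. \tag{2}$$
The vector $1$ is cyclic for $X+f(Y)$, so this operator is a single Jordan block of size $p$.

**Proposition 3.1.** $\dim L(\mathrm{triv})\ge p\,n!/m!$.

*Proof.* Let $L=L(\mathrm{triv})$, and let $v_j$ be the image of $x_1^j$. The power sums of positive degree act by zero on $L$. Therefore
$$x_1v_j=v_{j+1},\qquad y_1v_j=\big((n-1)-(j-1)\big)v_{j-1}=(r-j)v_{j-1}.$$
So the least $N$ with $v_N=0$ is congruent to $r$ modulo $p$.

The complete symmetric polynomials satisfy
$$D_{j+1}h_d(x_1,\dots,x_j)=-j\,h_{d-1}(x_1,\dots,x_{j+1}).$$
Hence $y_{r+1}\cdots y_2v_r=(-1)^rr!\,v_0\ne0$, and $N\ge r+p$.

Thus $L$, as a module over $x_1$ and $y_1$, has a subquotient $U$ with basis $v_0,\dots,v_{r-1}$. It also has a subquotient isomorphic to $W$, with basis $v_r,\dots,v_{r+p-1}$. Put $x_i'=x_i+f(y_i)$, with $f$ chosen as follows.

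- If $r\ge2$, take $f=y^{r-1}$. On $U$, the operator $x_1'$ has characteristic polynomial $T^r-(r-1)!$, which has $r$ distinct nonzero roots. On $W$ it is nilpotent, by (2).
- If $r=1$, take $f=y^{p-1}$. The eigenvalue of $x_1'$ is $0$ on $U$ and $-1$ on $W$.
- If $r=0$, take $f=0$.

In every case, $x_1'$ has at least $r+1$ distinct eigenvalues on $L$, and a Jordan block of size at least $p$.

The symmetric polynomials in the $x_i'$ are central, so the joint spectrum of the $x_i'$ on $L$ is a single $S_n$-orbit. Its points have at least $r+1$ distinct coordinates, so it has at least $n!/(n-r)!$ elements. The generalized joint eigenspaces all have the same dimension, and the Jordan block shows that this dimension is at least $p$. ∎

### 3.2. A module attaining the bound

Devadas and Sam [DSa] proposed using the arrangement $\mathcal X_r$ in this problem, and $Q_r$ appears in their formula for its Hilbert series. We describe its coordinate ring as the kernel of a derivative.

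Adjoin a variable $a$. Put $\xi_i=x_i-a$ and $\xi_S=\prod_{i\in S}\xi_i$. Let $I_j\subset\Bbbk[x,a]$ be the ideal generated by the $\xi_S$ with $|S|=j$, and set
$$B_j=\Bbbk[x,a]/I_{j+1}\cong T_j[a].$$
The ring $T_j$ is the Stanley–Reisner ring of a skeleton of a simplex. So $B_j$ is Cohen–Macaulay of dimension $j+1$ for $j\geq0$, and $B_{-1}=0$.

Below, $S$ ranges over the $r$-element subsets of $\{1,\dots,n\}$. Let $F_S\in\Bbbk[a,x_S]$ be obtained from $F$ by setting $x_i=a$ for $i\notin S$. The maps $F\mapsto F_S$ embed $B_r$ in $\prod_S\Bbbk[a,x_S]$.

Let $\partial$ be the derivative in $a$, with all $x_i$ held fixed. It maps $I_{r+1}$ into $I_r$. Define $A$ by the sequence
$$0\to A\to B_r\xrightarrow{\ \partial\ }B_{r-1}\to0. \tag{3}$$
The last map is onto. Indeed, the relation $\xi_1\cdots\xi_r=0$ shows that $B_{r-1}$ is spanned over $\Bbbk[x]$ by $1,a,\dots,a^{r-1}$. These are derivatives because $r<p$.

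The ring $A$ contains the image $\Bbbk[\mathcal X_r]$ of $\Bbbk[x]$, and it contains
$$R=\Bbbk[e_1(x),\dots,e_r(x),a^p].$$
Since $p\mid m$, we have $e_j(x)_S=e_j(x_S)$ for $j<p$. So $R$ is a polynomial ring, and each $\Bbbk[a,x_S]$ is finite over it.

The sequence (3) is $R$-linear. By the Auslander–Buchsbaum formula, $B_r$ is free over $R$, and $B_{r-1}$ has projective dimension at most one. Hence **$A$ is a graded free $R$-module**.

**Lemma 3.2.** *The ring $A$ is a graded $H_n$-module, and the action is $R$-linear.*

*Proof.* On $\mathcal K=\prod_S\Bbbk(a,x_S)$, define
$$(Y_if)_S=\sum_{\substack{j\ne i\\ \{i,j\}\cap S\ne\varnothing}}\frac{(f-s_{ij}f)_S}{(x_i-x_j)_S}\;-\;\mathbf 1_{i\notin S}\,\frac{\partial f_S}{\partial a}.$$
These operators commute with $R$.

Let $F\in\Bbbk[x,a]$ and $i\notin S$. Since $m=0$ in $\Bbbk$, the chain rule gives
$$\sum_{j\notin S,\,j\ne i}(\partial_{ij}F)_S=\sum_{j\notin S}(\partial_{x_i}F-\partial_{x_j}F)_S=(\partial F)_S-\frac{\partial F_S}{\partial a}.$$
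Therefore, for all $i$ and $S$,
$$(Y_iF)_S=(D_iF)_S-\mathbf 1_{i\notin S}(\partial F)_S. \tag{4}$$

In particular, $Y_i$ agrees with $D_i$ on the image of $\Bbbk[x]$. The maps $\Bbbk[x]\to\Bbbk[a,x_S]$ are onto, and they have distinct kernels because $m\ge2$. By the Chinese remainder theorem, the image of $\Bbbk[x]$ spans $\mathcal K$ over $\operatorname{Frac}R$. So $y_i\mapsto Y_i$ makes $\mathcal K$ an $H_n$-module.

It remains to show $Y_iA\subset A$. Let $F$ represent an element of $A$, and write $\partial F=\sum_Sg_S\xi_S$. The product $\xi_S$ vanishes on every component except the one labelled $S$. By (4), $Y_iF$ is represented by the polynomial
$$F'=D_iF-\sum_{S\not\ni i}g_S\xi_S.$$
If $i\in S$, then $D_i\xi_S=m\,\xi_{S\setminus i}=0$. If $i\notin S$, then $D_i\xi_S=-\sum_{j\in S}\xi_{S\setminus j}=\partial\xi_S$. The Leibniz rules now give, modulo $I_r$,
$$\partial D_iF=D_i\partial F\equiv\sum_Sg_SD_i\xi_S=\sum_{S\not\ni i}g_S\,\partial\xi_S\equiv\partial\sum_{S\not\ni i}g_S\xi_S.$$
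So $\partial F'\in I_r$, as required. ∎

### 3.3. Proof of Theorem B

Let $\bar A=A/R_+A$. By freeness and (3),
$$\operatorname{ch}\bar A=(1-z^p)\prod_{j=1}^r(1-z^j)\cdot\frac{\operatorname{ch}T_r-z\operatorname{ch}T_{r-1}}{1-z}.$$
The Hilbert series of $T_j$ is
$$\sum_{i=0}^j\binom ni\frac{z^i}{(1-z)^i}=\frac1{(1-z)^j}\sum_{i=0}^j\binom{n-j-1+i}{i}z^i .$$
Pascal's rule gives
$$\sum_{i=0}^r\binom{n-r-1+i}{i}z^i-z(1-z)\sum_{i=0}^{r-1}\binom{n-r+i}{i}z^i=Q_r(n,z).$$
So $\bar A$ has Hilbert series $[r]_z!\,[p]_z\,Q_r(n,z)$. Since $Q_r(n,1)=\binom nr$, its dimension is $p\,n!/m!$.

The submodule of $\bar A$ generated by $1$ has $L(\mathrm{triv})$ as a quotient. Proposition 3.1 forces $\bar A\cong L(\mathrm{triv})$.

In particular, $\Bbbk[x]\to\bar A$ is onto, so $A=R\cdot\Bbbk[\mathcal X_r]$ by Nakayama's lemma. On each component, $\prod_{i\le p+r}(1+x_iT)$ equals $1+a^pT^p$ times a polynomial of degree at most $r$ with constant term $1$. Hence
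$$a^p=e_p(x_1,\dots,x_{p+r})\quad\text{in }A.$$
So $A=\Bbbk[\mathcal X_r]$, which gives the presentation. The statement at $t=1$ follows from Theorem A. ∎

## 4. Blocks

In this section, modules over $H_n$ are finite dimensional and ungraded, apart from Verma modules.

**Lemma 4.1.** *The simple $H_n$-modules on which all $x_i$ and $y_i$ are nilpotent are the $L(D)$. Those with $D$ in a fixed block of $\Bbbk S_n$ form one block.*

*Proof.* Such a simple module contains a simple $S_n$-module $D$ killed by the $y_i$. It is therefore a quotient of the baby Verma module
$$N(D)=M(D)/\Bbbk[x]^{S_n}_+M(D),$$
whose only simple quotient is $L(D)$ [BC1]. Nilpotence is detected by central elements, so it is constant on blocks.

A symmetric polynomial in the $u_i$ acts on $M(D)$ by its value at the residues of any partition in the block of $D$. These values separate the blocks of $\Bbbk S_n$.

Conversely, let $V$ be a nonsplit extension of simple $\Bbbk S_n$-modules $D$ and $D'$. Central idempotents of a finite-dimensional graded algebra have degree zero, so the block decomposition of $N(V)$ is graded. This module is generated by its indecomposable component $V$ of degree zero. It therefore lies in one block, and it has both $L(D)$ and $L(D')$ as composition factors. ∎

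Call these blocks *nilpotent*. We will twist a nilpotent block until some of the coordinates $x_i$ separate from the others, and then remove those coordinates.

### 4.1. Calogero–Moser matrices

We use the following results of Etingof–Ginzburg [EG] and Gordon [Go, §6.4]. In characteristic zero at $t=0$, the simple graded module with lowest weight $S^\lambda$ is the regular representation of $S_n$. Its graded character is $\Phi_\lambda\operatorname{ch}M(S^\lambda)$.

Let $E_\lambda$ be the lattice in this module, over the Witt vectors of $\Bbbk$, generated by the Specht lattice. Let $\bar E_\lambda$ be its reduction modulo $p$. It lies in the block of $\lambda$. It has $L(D)$ as a composition factor whenever $D$ is a composition factor of $S^\lambda$.

Let $U\subset E_\lambda$ be the invariants of the stabilizer of $1$ in $S_n$. It has rank $n$. As in [EG], let $X$ and $Y$ be the actions of $x_1$ and $y_1$ on $U$. Let $v$ generate $E_\lambda^{S_n}$. Then
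$$[Y,X]+1=1+\sum_{j>1}s_{1j}=v\varphi \tag{5}$$
for some linear form $\varphi$ on $U$.

**Lemma 4.2.**

*(a) For $\gamma\in G$, the element $\prod_i(T-\gamma(x_i))$ acts on $\bar E_\lambda$ as the characteristic polynomial of $\gamma(x_1)$ on $U/pU$.*

*(b) The eigenvalues of $XY$ on $U$ are the contents of $\lambda$.*

*Proof.* (a) By (5), $\operatorname{tr}X^k=\varphi(X^kv)$. This is the scalar by which $\sum_ix_i^k$ acts. In characteristic zero, power sums determine the characteristic polynomial. Apply this argument to the twist of $E_\lambda$ by a lift of $\gamma$, and reduce modulo $p$.

(b) Put $g_i=(T-u_i)^{-1}$. The relations of §2.1 give, by induction on $j$,
$$s_{j-1}\cdots s_1g_1v=g_j\prod_{i<j}(1-g_i)\,v.$$
Sum over $j$ and use $u_1=x_1y_1$. We obtain
$$1-\varphi\big((T-XY)^{-1}v\big)=\Pi(T-1)/\Pi(T),$$
where $\Pi$ is the monic polynomial whose roots are the contents of $\lambda$.

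By (5), the left side equals $\det(T-1-YX)/\det(T-XY)$. So the rational function $\det(T-XY)/\Pi(T)$ is invariant under $T\mapsto T-1$. In characteristic zero it must equal $1$. ∎

Consider a composition series of $U/pU$ under the nilpotent operators $X$ and $Y$. The operator (5) has rank at most one, so it is nonzero on at most one factor. Call that factor $U_0$, and put $U_0=0$ if there is none. Every other factor is isomorphic to $W$.

Let $d=\dim U_0$. We record two consequences.

**(i)** For every $\gamma\in G$, the element $\gamma(x_1)$ has at most $d+1$ distinct eigenvalues on $\bar E_\lambda$. Indeed, $\gamma$ preserves $[y_1,x_1]$, so $\gamma(x_1)^p$ is scalar on $W$. Now apply Lemma 4.2(a).

**(ii)** If the core of $\lambda$ is nonempty, then $d>0$. Indeed, $XY$ has each element of $\mathbb F_p$ once as an eigenvalue on $W$. If $d=0$, all residues occur equally often in $\lambda$ by Lemma 4.2(b), and the core is empty.

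### 4.2. Separating eigenvalues

The next lemma is a characteristic $p$ version of Shiota's lemma (see [Wi]).

**Lemma 4.3.** *Suppose $X,Y$ act irreducibly on a finite-dimensional space $U_0$, with $Y$ nilpotent and $[Y,X]+1=v\varphi\ne0$. Let $f=\sum_{j\le N}f_jy^j$, where $N\ge\dim U_0$. Then the polynomial $P(f)=\det(X+f(Y))$ is coprime to $\partial P/\partial f_0$.*

*Proof.* Write $X_f=X+f(Y)$. Let $\xi$ and $\eta$ be nonzero vectors in its right and left kernels.

Some $\varphi Y^j\xi$ is nonzero. Otherwise $X_fY^j\xi=jY^{j-1}\xi$ for all $j$, and $\Bbbk[Y]\xi$ is a nonzero submodule inside $\ker\varphi$. Dually, some $\eta Y^jv$ is nonzero.

Expanding $\eta[Y^{j+1},X_f]\xi=0$ gives
$$(j+1)\,\eta Y^j\xi=\sum_{k+l=j}(\eta Y^kv)(\varphi Y^l\xi). \tag{6}$$
The right sides are the coefficients of a product of two nonzero polynomials. So the functional $g\mapsto\eta g(Y)\xi$ is nonzero.

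Let $\Delta$ be an irreducible component of the hypersurface $P=0$, with its reduced structure. Take a general point $f\in\Delta$. Near it, the kernels of $X_f$ form a vector bundle on $\Delta$. Differentiating $X_f\xi=0$ gives $\eta g(Y)\xi=0$ for every $g$ in the tangent hyperplane.

Choose $g$ outside that hyperplane. Then $\eta g(Y)\xi\ne0$ for all nonzero $\eta,\xi$ in the two kernels. This forces both kernels to be one-dimensional.

Let $\Delta^\circ$ be the dense open set where the kernel is a line $\Bbbk\xi_f$. Let $k$ be least such that $\varphi Y^k\xi_f\ne0$ for some $f\in\Delta^\circ$. We claim that $k=0$.

Suppose $k\ge1$. For all $f\in\Delta^\circ$ we then have $X_fY\xi_f=\xi_f$, and hence
$$\big(X_f+s(1-sY)^{-1}\big)(1-sY)\xi_f=0\qquad(s\in\Bbbk).$$
The points $f+\sum_{j\le N}s^{j+1}y^j$ form an irreducible subset of $\{P=0\}$ containing $\Delta^\circ$. So they lie in $\Delta$, and for fixed $f$ and general $s$ they lie in $\Delta^\circ$. But
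$$\varphi Y^{k-1}(1-sY)\xi_f=-s\,\varphi Y^k\xi_f,$$
which contradicts the minimality of $k$.

So $\varphi\xi\ne0$ at a general point of $\Delta$, and dually $\eta v\ne0$. By (6), $\eta\xi\ne0$. Thus $0$ is an algebraically simple eigenvalue of $X_f$, that is, $\partial P/\partial f_0\ne0$ at $f$. This holds for every component $\Delta$. ∎

Take $N\ge p-1$ as well. By (2), the corresponding determinant on $W$ is $f_0^p-f_{p-1}$. It is irreducible and has zero derivative in $f_0$, so by Lemma 4.3 it does not divide $P$.

Hence, for general $f$, the operator $X+f(Y)$ has $d$ distinct eigenvalues on $U_0$, all different from its eigenvalue on $W$.

### 4.3. Proof of Theorem C

Let $\mathcal B$ be a nilpotent block with nonempty core, and choose a partition $\lambda$ in it. By (ii), $d>0$. Put $n'=n-d$.

Twist $\mathcal B$ by $x_i\mapsto x_i+f(y_i)$ for a general $f$. By Lemma 4.2(a) and §4.2, the joint spectrum of the $x_i$ becomes the orbit of a point
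$$q=(\alpha,\dots,\alpha,\beta_1,\dots,\beta_d),$$
where $\alpha$ occurs $n'$ times and $\alpha,\beta_1,\dots,\beta_d$ are distinct.

**Localization.** We use the Bezrukavnikov–Etingof isomorphism [BE, Theorem 3.2] in the following form. Taking the generalized eigenspace $V\mapsto V_q$ is an equivalence from $H_n$-modules with $x$-spectrum $S_nq$ to $H_{n'}\otimes H_1^{\otimes d}$-modules with $x$-spectrum $q$. The generator $y_i$ of the smaller algebra acts by
$$y_i'=y_i-\sum_{j:\,q_j\ne q_i}(x_i-x_j)^{-1}(1-s_{ij}), \tag{7}$$
and $V=\operatorname{Ind}_{S_{n'}}^{S_n}V_q$. The isomorphism and its inverse are identities of Dunkl operators. They are defined over $\mathbb Z[t,c]$ once the displayed differences are inverted, so they apply here.

Since $H_1=\Bbbk[x,y]$, the block $\mathcal B$ is equivalent to the category of objects of some block $\mathcal B'$ of $H_{n'}$, equipped with $2d$ commuting nilpotent endomorphisms.

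**The block $\mathcal B'$ is a translate of a nilpotent block.** Assume $n'>0$. Let $V$ be a simple factor of the twisted module $\bar E_\lambda$. On $V_q$, each $x_{n'+j}$ is central and so acts by the scalar $\beta_j$. It suffices to show that $y_1'$ has only one eigenvalue on $V_q$.

Choose polynomials $g,h$ such that $g(x_1)$ is the semisimple part of $x_1-\alpha$ on $V$, and
$$h(x_1)=-\sum_j(x_1-\beta_j)^{-1}\quad\text{on }\ker g(x_1).$$
Let $C$ be the diagonal block of $y_1+h(x_1)$ on $\ker g(x_1)$, with respect to the eigenspace decomposition of $g(x_1)$. By (7), $C$ preserves $V_q$ and equals $y_1'$ there.

By (i), the operator
$$Z_s=y_1+h(x_1)+s\,g(x_1)$$
has at most $d+1$ distinct eigenvalues for every $s\in\Bbbk$. The same then holds for transcendental $s$.

Work over an algebraic closure of $\Bbbk((s^{-1}))$. There $Z_s$ has $d$ distinct unbounded eigenvalues, with leading terms $s(\beta_j-\alpha)$. So it has at most one bounded eigenvalue.

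The leading coefficient in $s$ of $\det(T-Z_s)$ is a nonzero multiple of $\det(T-C)$. Hence each eigenvalue of $C$ is the reduction of a bounded eigenvalue of $Z_s$. Thus $C$ has only one eigenvalue. Translating the $x_i$ and $y_i'$ by constants makes $\mathcal B'$ nilpotent.

**Conclusion.** Repeat the construction until the core is empty. This proves the theorem with $\mathcal B(\varnothing,w')$ in place of $\mathcal B(\varnothing,w)$, and with $2(n-pw')$ endomorphisms, for some $w'\ge0$. It remains to show that $w'=w$.

The module $L(D)$ is projective over the symmetric group exactly when $D$ has weight zero. One direction holds because $D$ is a direct summand. For the other, suppose $D$ has weight zero. Each $M(D)_i$ is projective, and the kernel of $M(D)_i\to L(D)_i$ is filtered by modules $L(D)_j$ with $j<i$. By induction this kernel is projective, hence injective, so $L(D)_i$ is projective.

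Induction from a subgroup preserves and reflects projectivity. Therefore $w=0$ if and only if $w'=0$.

Finally, the number of simple modules in a block of weight $w$ is the number of $(p-1)$-tuples of partitions of total size $w$ [JK, §6.2]. This number is strictly increasing for $w\ge1$. So $w'=w$. ∎

## 5. Proof of Theorem D

In weight zero, Theorem C gives $\dim L(S^\kappa)=n!$. So $L(S^\kappa)=\bar E_\kappa$, and its character is given by Gordon's formula.

Now fix a block of weight one. Write
$$L_j=L(D^{\lambda^j}),\qquad \bar E_l=\bar E_{\lambda^l},\qquad K=(1-z^p)\Phi_\kappa.$$
The Specht module $S^{\lambda^l}$ has composition factors $D^{\lambda^{l-1}}$ and $D^{\lambda^l}$, omitting indices outside $1,\dots,p-1$ [JK].

On the abacus of $\kappa$, the partition $\lambda^l$ is obtained by moving the last bead of one runner into the first gap of that runner. The position of this gap is a constant minus $b_l$, and $0=b_1<\dots<b_p$. For a partition with bead positions $\beta$,
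$$\Phi=\prod_\beta\prod_{i=1}^{\beta}(1-z^i)\Big/\prod_{\beta>\beta'}(1-z^{\beta-\beta'}).$$
Telescoping along each runner gives
$$\Phi_{\lambda^l}=K\prod_{i\ne l}\big(1-z^{|b_l-b_i|}\big). \tag{8}$$

For a vector $f=(f_1,\dots,f_p)$, define
$$\langle f\rangle=\sum_l\frac{f_l}{\prod_{i\ne l}(b_l-b_i)}.$$
Then $\langle b^s\rangle=0$ for $0\le s\le p-2$, and $\langle b^{p-1}\rangle=1$. The hook length formula and (8) now give
$$\lim_{z\to1}K\cdot\dim P_m=\frac{n!\,m^{p-1}}{(p-1)!}. \tag{9}$$

The characters $\operatorname{ch}L_j$ are linearly independent over $\mathbb Z((z))$. By Gordon's formula we can write
$$P_m=\sum_j\mu_{mj}(z)\operatorname{ch}L_j$$
with unique rational functions $\mu_{mj}$.

**Step 1. For $p$ odd and $m>0$ prime to $p$, the function $K\mu_{mj}$ is regular at $z=1$.**

Work in characteristic zero with $c=-1$ and $t=-p/m$. By Rouquier's equivalence with the $q$-Schur algebra [Ro], the standard module of $\lambda^l$ has composition factors labelled $\lambda^l$ and, if $l<p$, $\lambda^{l+1}$. Each occurs once. The Euler element shows that their lowest degrees differ by $m(b_{l+1}-b_l)$.

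So the simple module of $\lambda^1$ has character $P_m$. Reducing a graded lattice modulo $p$ gives a graded $H_n$-module with this character. Hence the series $\mu_{mj}$ have nonnegative coefficients. By (9), each $K\mu_{mj}$ is bounded as $z\to1^-$, which proves the claim.

**Step 2. Each $L_j$ occurs exactly once in each $\bar E_l$, ignoring shifts.**

First let $n=p$. Let $\chi_j$ be the ungraded Brauer character of $L_j$. We claim that the $\chi_j$ are linearly independent. This is clear for $p=2$.

For odd $p$, the $S^{\lambda^l}$ are the reductions of the exterior powers of the reflection representation $\mathfrak h$. So
$$P_m(g)=\det{}_{\mathfrak h}(1-z^mg)\big/\det{}_{\mathbb C^p}(1-zg).$$
At $z=1$, the function $KP_m(g)$ equals $p\,m^{\operatorname{cyc}(g)-1}$, where $\operatorname{cyc}$ counts cycles. By Step 1, these functions of $g$ lie in the span of the $\chi_j$. On $p$-regular elements, $\operatorname{cyc}$ takes all the values $2,\dots,p$. So $m=1,\dots,p-1$ give independent functions, and the claim follows.

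All the $\bar E_l$ have the regular Brauer character, so they have the same ungraded composition factors. In particular, every $L_j$ occurs in $\bar E_1$.

The $u_i$ act triangularly on monomials in the polynomial representation [KS]. For a monomial $x^\nu$ with distinct exponents, the diagonal entry of $u_i$ is $\#\{j:\nu_j<\nu_i\}$. In characteristic zero, all composition factors of the polynomial representation have trivial lowest weight, since contents determine a partition. So every ordering of $0,\dots,p-1$ is a $u$-weight of $E_{(p)}$.

These $p!$ weights remain distinct modulo $p$, and $\dim\bar E_1=p!$. Thus $\bar E_1$ has no repeated composition factor, and $\sum_j\chi_j$ is the regular character.

For general $n$, Theorem C says that the ungraded characters of the $L_j$ are the induced characters $\operatorname{Ind}_{S_p}^{S_n}\chi_j$, in some order. Elements of $S_p$ that are conjugate in $S_n$ are conjugate in $S_p$, so this induction is injective on Brauer characters. The induced characters are therefore independent, and they sum to the regular character. This proves Step 2.

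**Step 3. The grading shifts.**

By Step 2,
$$\operatorname{ch}\bar E_l=\sum_jz^{d_{lj}}\operatorname{ch}L_j$$
for some integers $d_{lj}$. The components of degree zero give $d_{jj}=d_{j+1,j}=0$.

Fix $j$, and put
$$k_l=d_{lj}+b_1+\dots+b_{l-1}+(p-l)b_l.$$
By (8) and Gordon's formula,
$$K\mu_{mj}=\sum_l\frac{z^{k_l+mb_l}}{\prod_{i\ne l}(q_l-q_i)}. \tag{10}$$

We show that $k_l$ is an affine function of $b_l$. This is automatic for $p=2$. For odd $p$, set $z=e^\epsilon$. The right side of (10) becomes
$$\epsilon^{1-p}\Big\langle e^{\epsilon mb}\big(1+\epsilon(k-\delta)+O(\epsilon^2)\big)\Big\rangle,\qquad \delta_l=\tfrac12\sum_{i\ne l}(b_l+b_i).$$
Here the term $O(\epsilon^2)$ does not depend on $m$, and $\delta_l$ is affine in $b_l$.

Let $0\le s\le p-3$. The coefficient of $\epsilon^{s+1}$ in the bracket is a polynomial in $m$. By Step 1 it vanishes for infinitely many $m$, so it is zero. Its coefficient of $m^s$ gives
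$$\langle b^sk\rangle=\langle b^s\delta\rangle=0.$$
These $p-2$ independent linear conditions on $k$ cut out exactly the affine functions of $b$.

The known values at $l=j$ and $l=j+1$ now determine $k$:
$$k_l=b_1+\dots+b_j+(p-1-j)b_l.$$
Substitute this in (10). For all $m\ge1$ we get
$$KP_m=\sum_{j=1}^{p-1}q_1\cdots q_j\;h_{m-j}(q_1,\dots,q_p)\operatorname{ch}L_j,$$
where $h_s=0$ for $s<0$.

The identity $\sum_i(-1)^ie_ih_{s-i}=\delta_{s,0}$ inverts this system and gives the character formula of Theorem D. Finally, (9) gives
$$\dim L_j=\frac{n!}{(p-1)!}\sum_{i=0}^{j-1}(-1)^i\binom pi(j-i)^{p-1}.$$
The sum is the Eulerian number counting permutations of $p-1$ letters with $j-1$ descents. ∎

## References

[BB] M. Balagović, J. Barnes, *Representations of the rational Cherednik algebra $H_{t,c}(S_3,\mathfrak h)$ in positive characteristic*, arXiv:2307.06603.

[BC1] M. Balagović, H. Chen, *Representations of rational Cherednik algebras in positive characteristic*, arXiv:1107.0504.

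[BC2] M. Balagović, H. Chen, *Category $\mathcal O$ for rational Cherednik algebras $H_{t,c}(GL_2(\mathbb F_p),\mathfrak h)$ in characteristic $p$*, arXiv:1107.5996.

[BE] R. Bezrukavnikov, P. Etingof, *Parabolic induction and restriction functors for rational Cherednik algebras*, Selecta Math. 14 (2009).

[BFG] R. Bezrukavnikov, M. Finkelberg, V. Ginzburg, *Cherednik algebras and Hilbert schemes in characteristic $p$*, Represent. Theory 10 (2006).

[BW] Yu. Berest, G. Wilson, *Automorphisms and ideals of the Weyl algebra*, Math. Ann. 318 (2000).

[CK] M. Cai, D. Kalinov, *The Hilbert series of the irreducible quotient of the polynomial representation of the rational Cherednik algebra of type $A_{n-1}$ in characteristic $p$ for $p\mid n-1$*, arXiv:1811.04910.

[DSa] S. Devadas, S. Sam, *Representations of rational Cherednik algebras of $G(m,r,n)$ in positive characteristic*, J. Commut. Algebra 6 (2014).

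[DSu] S. Devadas, Y. Sun, *The polynomial representation of the type $A_{n-1}$ rational Cherednik algebra in characteristic $p\mid n$*, arXiv:1505.07891.

[EG] P. Etingof, V. Ginzburg, *Symplectic reflection algebras, Calogero–Moser space, and deformed Harish-Chandra homomorphism*, Invent. Math. 147 (2002).

[Go] I. Gordon, *Baby Verma modules for rational Cherednik algebras*, Bull. London Math. Soc. 35 (2003).

[JK] G. James, A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.

[KS] F. Knop, S. Sahi, *A recursion and a combinatorial formula for Jack polynomials*, Invent. Math. 128 (1997).

[Ro] R. Rouquier, *$q$-Schur algebras and complex reflection groups*, Mosc. Math. J. 8 (2008).

[Wa] A. Wang, *On the Hilbert series of the rational Cherednik algebra in type $A_n$ in characteristic $p$*, MIT PRIMES paper, 2023.

[We1] B. Webster, *Representation theory of the cyclotomic Cherednik algebra via the Dunkl–Opdam subalgebra*, arXiv:1609.05494.

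[We2] B. Webster, *Coherent sheaves and quantum Coulomb branches II: quiver gauge theories and knot homology*, arXiv:2211.02099.

[Wi] G. Wilson, *Collisions of Calogero–Moser particles and an adelic Grassmannian*, Invent. Math. 133 (1998).
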